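\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{Minkowski's existence problem\\ for convex sets in cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\Sn}{{\mathbb S}^{n-1}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\D}{{\rm d}}
\newcommand{\MA}{{\rm MA}}
\newcommand{\oh}{\overline h}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\maketitle

\begin{abstract}
A closed convex subset $K$ of a pointed cone $C\subset\R^n$ is $C$-close if $C\setminus K$ has positive finite volume. Schneider asked which measures occur as surface area measures of such sets. We answer this for every cone and every dimension. The necessary and sufficient condition is the finiteness of an explicit integral, formed with the masses of balls in Hilbert's projective metric. The $L_p$ version of the problem is solved in the same way, for all $p<n$. We also characterize the surface area measures of $C$-pseudo-cones, of $C$-asymptotic sets and of $C$-full sets. Here the criterion uses a nonlinear potential of the measure, which determines the support function of the largest solution up to a dimensional constant. An example shows that for the first two of these classes a criterion as coarse as the one for $C$-close sets does not exist.
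\end{abstract}

\section{Introduction}\label{sec1}

Let $C\subset\R^n$, $n\ge 2$, be a closed convex cone that has interior points and contains no line. We write $D$ for the interior of its polar cone $C^\circ$, and $\Omega_C:=\Sn\cap D$. A {\em $C$-pseudo-cone} is a nonempty closed convex set $K\subset C$ with $o\notin K$ and $K+C=K$. It is {\em $C$-full} if $C\setminus K$ is bounded, {\em $C$-close} if the volume $V_n(C\setminus K)$ is finite, and {\em $C$-asymptotic} if the distance of $x\in{\rm bd}\,K$ from ${\rm bd}\,C$ tends to zero as $\|x\|\to\infty$. Each of these three properties implies the next. The surface area measure of $K$ is given by
$$ S_{n-1}(K,\omega):=\Ha^{n-1}(\tau(K,\omega))$$
for Borel sets $\omega\subseteq\Omega_C$, where $\tau(K,\omega)$ consists of the boundary points of $K$ having an outer normal vector in $\omega$. It is nonzero and finite on compact sets, but its total mass can be infinite. Accordingly, a {\em measure on $\Omega_C$} will always be a nonzero Borel measure which is finite on compact sets.

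In his Brunn--Minkowski theory for coconvex sets, Schneider \cite{Sch18} showed that a $C$-close set is determined by its surface area measure, and he asked for necessary and sufficient conditions on a measure $\mu$ to be the surface area measure of a $C$-close set. He proved that compact support is sufficient \cite[Thm.~3]{Sch18}, then that finiteness is sufficient \cite{Sch21}, and finally \cite{Sch24} that it suffices to have
\begin{equation}\label{1.1}
\int_{\Omega_C}\Delta(u)^{1/n}\,\mu(\D u)<\infty,
\end{equation}
where $\Delta(u)$ is the distance of $u$ from ${\rm bd}\,C^\circ$. A necessary growth condition, which does not match (\ref{1.1}), is found in \cite{Sch21}.

To answer the question, we need two classical objects attached to a cone. The first is the volume of its caps,
$$ \phi(y):=V_n(C(y)),\qquad C(y):=\{x\in C:\langle x,y\rangle\ge -1\},\qquad y\in D,$$
which up to a factor is the characteristic function of Koszul and Vinberg. The second is Hilbert's projective metric. We write $y\preceq z$ if $z-y\in C^\circ$, and for $u,v\in\Omega_C$ we put
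$$ d(u,v):=\min\{s\ge 0: u\preceq\lambda v\preceq e^su\mbox{ for some }\lambda>0\}.$$
This metric induces the usual topology on $\Omega_C$, and its closed balls $B(u,r)$ are compact.

\begin{theorem}\label{T1}
Let $r>0$. A measure $\mu$ on $\Omega_C$ is the surface area measure of a $C$-close set if and only if
\begin{equation}\label{1.2}
\int_{\Omega_C}\left(\frac{\mu(B(u,r))}{\phi(u)}\right)^{\frac{1}{n-1}}\mu(\D u)<\infty.
\end{equation}
\end{theorem}

No regularity of $C$ or $\mu$ is assumed. Condition (\ref{1.2}) holds, in particular, if $\int\phi^{-1/n}\,\D\mu<\infty$, and this in turn follows from (\ref{1.1}). If $C$ is a circular cone and $\mu$ has the density $\Delta^{-\alpha}$ with respect to spherical Lebesgue measure, then (\ref{1.2}) means that $\alpha<2-1/n$, whereas (\ref{1.1}) requires $\alpha<1+1/n$. These remarks are verified in Section \ref{sec4}.

Theorem \ref{T1} belongs to a family of results. Let
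$$\oh_K(y):=\min\{|\langle x,y\rangle|:x\in K\},\qquad y\in D,$$
be the negative of the support function of $K$. The $L_p$ surface area measure $S_{n-1,p}(K,\cdot)$ has the density $\oh_K^{\,1-p}$ with respect to $S_{n-1}(K,\cdot)$. For $p=0$, it is $n$ times the cone-volume measure. The associated existence problem for $C$-close sets was solved for $p=0$ by Schneider \cite[Thm.~5]{Sch18}. For other $p$, sufficient conditions are known. Yang, Ye and Zhu \cite{YYZ22} treated measures with compact support, and Ai, Ye and Zhu \cite{AYZ26} treated finite measures and $0<p<1$. L\^e \cite{Le26} obtained solutions of the equivalent Monge--Amp\`ere equation when a suitable power of $\Delta$ is integrable.

A set $\cN\subset\Omega_C$ is called {\em $r$-separated} if $d(u,v)>r$ for distinct $u,v\in\cN$, and an {\em $r$-net} if it is maximal with this property. We denote by $\mu_p$ the measure with density $\phi^{-p/n}$ with respect to $\mu$.

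\begin{theorem}\label{T2}
Let $p\in(-\infty,n)$ and $r>0$, and let $\cN$ be an $r$-net. A measure $\mu$ on $\Omega_C$ is the $L_p$ surface area measure of a $C$-close set if and only if
$$ E_p(\mu):=\sum_{u\in\cN}\mu_p(B(u,r))^{\frac{n}{n-p}}<\infty.$$
Every $C$-close set $K$ with $S_{n-1,p}(K,\cdot)=\mu$ satisfies
\begin{equation}\label{1.3}
c^{-1}E_p(\mu)\le V_n(C\setminus K)\le c\,E_p(\mu),
\end{equation}
with a constant $c$ depending only on $n,p,r$.
\end{theorem}

For $p=0$ the condition says that $\mu$ is finite, in agreement with \cite{Sch18}. For $p=n$ no growth condition can be sufficient, since only one multiple of a given Dirac measure occurs (see Section \ref{sec4}). We do not treat $p>n$.

We turn to sets whose complement in $C$ may have infinite volume. According to Semenov and Zhao \cite{SZ24}, the existence problem for $C$-asymptotic sets goes back to Aleksandrov. For pseudo-cones it was posed in \cite{Sch24}. Semenov and Zhao proved uniqueness among $C$-asymptotic sets and solved the existence problem for these sets when $n=2$. In higher dimensions there are sufficient conditions. Chou and Wang \cite{CW95} gave one for smooth data, and the work of Lu and Zeriahi \cite{LZ25} and L\^e \cite{Le26} shows that $\int\Delta\,\D\mu<\infty$ suffices.

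Our criterion is obtained by splitting vectors. For linearly independent $y_1,\dots,y_n\in D$, let $\Gamma(y_1,\dots,y_n)$ be the set of all unit vectors $t_1y_1+\dots+t_ny_n$ with positive coefficients satisfying $\max t_i\le2\min t_i$, and let
$$ G_\mu(y_1,\dots,y_n):=\left(\int_{\Gamma(y_1,\dots,y_n)}|\det(y_1,\dots,y_{n-1},u)|\,\mu(\D u)\right)^{\frac{1}{n-1}}.$$
For linearly dependent vectors we put $G_\mu:=0$. Starting with $W^0_\mu:=0$, we define, for $y\in D$,
\begin{equation}\label{1.4}
W_\mu^{k+1}(y):=\sup\Big\{G_\mu(y_1,\dots,y_n)+\sum_{i=1}^nW_\mu^k(y_i):\ y_i\in D,\ \sum_{i=1}^ny_i=y\Big\}.
\end{equation}
The sequence increases, and its limit is denoted by $W_\mu(y)$. In words, one splits $y$ into $n$ summands, splits these again, and so on, finitely often. Each splitting earns the amount $G_\mu$, and $W_\mu(y)$ is the supremum of the total earnings.

\begin{theorem}\label{T3}
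A measure $\mu$ on $\Omega_C$ is the surface area measure
\begin{itemize}
\item[\rm(a)] of a $C$-pseudo-cone if and only if $W_\mu(u)<\infty$ for some $u\in\Omega_C$,
\item[\rm(b)] of a $C$-asymptotic set if and only if $W_\mu(u)\to0$ as $\Delta(u)\to0$,
\item[\rm(c)] of a $C$-full set if and only if $W_\mu/\Delta$ is bounded on $\Omega_C$.
\end{itemize}
In case {\rm(a)} there is a largest $C$-pseudo-cone $K_\mu$ with surface area measure $\mu$, and
\begin{equation}\label{1.5}
\tfrac12W_\mu\le\oh_{K_\mu}\le c\,W_\mu,
\end{equation}
where $c$ depends only on $n$.
\end{theorem}

This criterion is less explicit than (\ref{1.2}), since it involves a supremum over finite trees. The first part of the next theorem explains why some complication is unavoidable. The conditions of Theorems \ref{T1} and \ref{T2} are not affected if mass is moved through a bounded Hilbert distance. For $C$-asymptotic sets, even displacements tending to zero can destroy solvability. We write $\delta_u$ for the Dirac measure at $u$.

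\begin{theorem}\label{T4}
Let $n\ge3$, and let $C$ be a circular cone with half-angle $\pi/4$.
\begin{itemize}
\item[\rm(a)] There are $u_k,u_k'\in\Omega_C$ with $d(u_k,u'_k)\to0$ and numbers $a_k>0$ such that $\sum a_k\delta_{u'_k}$ is the surface area measure of a $C$-asymptotic set, whereas $\sum a_k\delta_{u_k}$ is a measure on $\Omega_C$ that is not the surface area measure of any $C$-pseudo-cone.
\item[\rm(b)] There is a $C$-asymptotic set $K$ with
$$\int_0^1S_{n-1}(K,\{\Delta>\alpha\})^{\frac1{n-1}}\,\D\alpha=\infty.$$
\end{itemize}
\end{theorem}

Finiteness of the integral in (b) is the correct criterion for $n=2$. It was considered in \cite{SZ24} as a natural candidate in higher dimensions and shown there to be insufficient. By (b), it is not necessary either.

Several ideas below have models elsewhere. The form of (\ref{1.2}) is that of the energy condition of Hedberg and Wolff \cite{HW83} in nonlinear potential theory. The covering arguments are variants of the technique of Macbeath regions and cap coverings, developed by Ewald, Larman and Rogers \cite{ELR70} and B\'ar\'any and Larman \cite{BL88}; for its relation to Hilbert balls and polarity see \cite{AM26}. The potential $W_\mu$ is a discrete relative of the stochastic control formulas for Monge--Amp\`ere equations with a density, which go back to Gaveau \cite{Gav77} and Krylov. What has to be overcome here is that $\mu$ may be singular and need not have any doubling property.

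Section \ref{sec2} collects the known results that we use. Section \ref{sec3} compares the volume of $C\setminus K$ with the volumes of caps, and this leads to Theorems \ref{T1} and \ref{T2} in Section \ref{sec4}. In Section \ref{sec5} we show that the surface area measure is, up to a constant factor, the largest measure compatible with certain inequalities for the support function. Theorems \ref{T3} and \ref{T4} are proved in Sections \ref{sec6} and \ref{sec7}.

\section{Notation and Preliminaries}\label{sec2}

The letter $c$ denotes positive constants, which may change from one occurrence to the next, and $a\asymp b$ means $c^{-1}a\le b\le ca$. If $P\subset\R^k$ is a convex body with centroid $z$, then $-(P-z)\subseteq k(P-z)$; see \cite[Sect.~2.3]{Sch14}. Consequently,
\begin{equation}\label{2.1}
P-P\subseteq(k+1)(P-z)\qquad\mbox{and}\qquad\max_Pf\le(k+1)f(z)
\end{equation}
for each affine function $f$ that is nonnegative on $P$.

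The relation $y\preceq z$ means, for $y,z\in D$, that $|\langle x,y\rangle|\le|\langle x,z\rangle|$ for all $x\in C$. It implies $\oh_K(y)\le\oh_K(z)$ and $\phi(y)\ge\phi(z)$. The function $\phi$ is homogeneous of degree $-n$.

The functions $\oh_K$ are precisely the positive concave functions on $D$ that are homogeneous of degree one, and $K$ is recovered as
$$K=\{x\in\R^n:\langle x,y\rangle\le-\oh_K(y)\mbox{ for all }y\in D\}.$$
Thus $K\supseteq L$ is equivalent to $\oh_K\le\oh_L$. Since $\Delta(u)=\min\{|\langle x,u\rangle|:x\in C\cap\Sn\}$, the set $K$ contains all $x\in C$ with $\|x\|\ge R$ if and only if $\oh_K\le R\Delta$ on $\Omega_C$. Hence $K$ is $C$-full if and only if $\oh_K/\Delta$ is bounded on $\Omega_C$. By \cite[Sect.~2]{SZ24}, $K$ is $C$-asymptotic if and only if $\oh_K(u)\to0$ as $\Delta(u)\to0$, $u\in\Omega_C$.

For a $C$-close set $K$, the cone-volume measure has total mass $V_n(C\setminus K)$ and is given by
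\begin{equation}\label{2.2}
V_K(\omega)=\Ha^n\Big(\bigcup_{x\in\tau(K,\omega)}[o,x)\Big)=\frac1n\int_\omega\oh_K\,\D S_{n-1}(K,\cdot);
\end{equation}
see \cite[Sects.~4 and 10]{Sch18}. We also need the following existence result, proved in \cite[Thms.~3 and 4]{Sch18} for $p\in\{0,1\}$ and in \cite[Thms.~6.1 and 6.2]{YYZ22} for the other $p$.

\medskip\noindent
(E) {\em If $p\not=n$, every measure on $\Omega_C$ with compact support is the $L_p$ surface area measure of a $C$-full set.}

\medskip
For a measure $\mu$ on $\Omega_C$, we denote by $\mu^{(j)}$ its restriction to the compact set $\{\Delta\ge1/j\}$. Only those $j$ are considered for which $\mu^{(j)}\not=0$.

It is sometimes convenient to work in an affine chart. Let $m:=n-1$. We fix a unit vector $e\in-{\rm int}\,C$, identify $e^\perp$ with $\R^m$, and write $|\cdot|$ for Lebesgue measure in $\R^m$. The set
$$\Lambda:=\{\xi\in\R^m:\xi+e\in D\}$$
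is open, bounded and convex, and $\pi(u):=u/\langle u,e\rangle-e$ maps $\Omega_C$ homeomorphically onto $\Lambda$. The formula $w_K(\xi):=-\oh_K(\xi+e)$ defines a bijection between the $C$-pseudo-cones and the negative convex functions on $\Lambda$. To a measure $\mu$ on $\Omega_C$ we associate the measure
$$\widetilde\mu(A):=\int_{\pi^{-1}(A)}\langle u,e\rangle\,\mu(\D u)$$
on $\Lambda$. The Monge--Amp\`ere measure of a convex function $w$ is $\MA(w)(A):=|\partial w(A)|$, where $\partial w$ is the subdifferential. Since $\partial w_K(\pi(\omega))$ is the orthogonal projection of $\tau(K,\omega)$ to $e^\perp$, we have (see \cite[Sect.~3]{SZ24})
\begin{equation}\label{2.3}
S_{n-1}(K,\cdot)=\mu\quad\Leftrightarrow\quad\MA(w_K)=\widetilde\mu.
\end{equation}

We use three standard facts from \cite[Chap.~2]{Fig17}. First, $\MA(w+w')\ge\MA(w)$ for convex $w,w'$. Second, locally uniform convergence of convex functions implies vague convergence of their Monge--Amp\`ere measures. Third, there is the comparison principle, in the following form.

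\medskip\noindent
(C) {\em If $w,w'$ are negative convex functions on $\Lambda$, if $w$ tends to zero at ${\rm bd}\,\Lambda$, and if $\MA(w)\le\MA(w')$, then $w\ge w'$.}

\medskip\noindent
This follows from the usual version, applied to $w+\varepsilon$ and $w'$ on relatively compact convex subdomains outside of which $w>-\varepsilon$.

\section{Caps and Hilbert balls}\label{sec3}

We begin with a packing property of the Hilbert metric, which is uniform over all cones.

\begin{lemma}\label{L1}
A ball $B(u,R)$ contains at most $c(n,r,R)$ points of an $r$-separated set.
\end{lemma}

\begin{proof}
Let $y_1,\dots,y_k$ be positive multiples of such points, with $u\preceq y_i\preceq e^Ru$. The set $Z:=\{z:-u\preceq z\preceq u\}$ is an $o$-symmetric convex body with interior points. Put $\eta:=e^{r/2}-1$. If $y_i-y_j\in\eta Z$, then $y_i\preceq y_j+\eta u\preceq(1+\eta)y_j$, and likewise $y_j\preceq(1+\eta)y_i$. The corresponding unit vectors then have distance at most $r$, so that $i=j$. Therefore the bodies $y_i+\frac\eta2Z$ are pairwise disjoint. They lie in $(e^R+\frac\eta2)Z$, which gives $k\le(1+2e^R/\eta)^n$.
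\end{proof}

In particular, an $r$-net $\cN$ is countable, and the balls $B(u,r)$, $u\in\cN$, cover $\Omega_C$ with multiplicity at most $c(n,r)$.

For a $C$-pseudo-cone $K$ we define
$$ g_K(y):=\phi(y)^{1/n}\,\oh_K(y),\qquad y\in D.$$
This function is homogeneous of degree zero. The number $g_K(u)^n$ is the volume of the cap $\oh_K(u)C(u)$, which is cut from $C$ by the supporting hyperplane of $K$ with outer normal vector $u$.

\begin{lemma}\label{L2}
If $v\in B(u,r)$, then $e^{-r}g_K(u)\le g_K(v)\le e^rg_K(u)$. If $K$ is $C$-close, then
$$V_K(B(u,r))\le e^{nr}g_K(u)^n.$$
\end{lemma}

\begin{proof}
Choose $y=\lambda v$ with $u\preceq y\preceq e^ru$. Then $\phi(y)\le\phi(u)$ and $\oh_K(y)\le e^r\oh_K(u)$, hence $g_K(v)\le e^rg_K(u)$. The other inequality follows by symmetry. If $x\in\tau(K,\{v\})$, then
$$|\langle x,u\rangle|\le|\langle x,y\rangle|=\oh_K(y)\le e^r\oh_K(u).$$
Thus all segments $[o,x)$ with $x\in\tau(K,B(u,r))$ lie in the cap $e^r\oh_K(u)C(u)$, and (\ref{2.2}) gives the second assertion.
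\end{proof}

The caps belonging to the points of a net may overlap heavily. Nevertheless, their volumes can be summed.

\begin{lemma}\label{L3}
If $\cN$ is $r$-separated, then
$$\sum_{u\in\cN}g_K(u)^n\le c(n,r)\,V_n(C\setminus K).$$
\end{lemma}

\begin{proof}
For $u\in\cN$, put $y_u:=u/\oh_K(u)$. The cap $C(y_u)$ has volume $g_K(u)^n$, and its interior is contained in $C\setminus K$. Let $z_u$ be its centroid, and let
$$ Z_u:=\tfrac12\big(z_u+C(y_u)\big).$$
Then $Z_u\subset C\setminus K$ and $V_n(Z_u)=2^{-n}g_K(u)^n$.

Suppose that $x\in Z_u\cap Z_v$. The linear function $f:=-\langle\cdot\,,y_v\rangle$ is nonnegative on $C$. From $x\in C(y_v)$ we get $f(x)\le1$, and from $x\in Z_u$ we get $f(x)\ge f(z_u)/2$. By (\ref{2.1}), $f\le2n+2$ on $C(y_u)$, which means that $y_v\preceq(2n+2)y_u$. Since $u$ and $v$ can be interchanged,
$$d(u,v)\le2\log(2n+2).$$
By Lemma \ref{L1}, no point lies in more than $c(n,r)$ of the sets $Z_u$. Summation of their volumes completes the proof.
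\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}\label{sec4}

We first prove Theorem \ref{T2}. The constants in its proof depend only on $n,p,r$.

Let $K$ be a $C$-close set with $S_{n-1,p}(K,\cdot)=\mu$. We write $V:=V_n(C\setminus K)$, $g:=g_K$ and
$$\theta(u):=\frac{V_K(B(u,r))}{g(u)^n},\qquad u\in\Omega_C.$$
By Lemma \ref{L2}, $0\le\theta\le e^{nr}$. From (\ref{2.2}) we have $n\,\D V_K=\oh_K^{\,p}\,\D\mu=g^p\,\D\mu_p$, and $g\asymp g(u)$ on $B(u,r)$. Hence
\begin{equation}\label{4.1}
\mu_p(B(u,r))\asymp\theta(u)g(u)^{n-p}\le c\,g(u)^{n-p}.
\end{equation}
With $q:=n/(n-p)>0$, it follows that
\begin{equation}\label{4.2}
E_p(\mu)\asymp\sum_{u\in\cN}\theta(u)^qg(u)^n.
\end{equation}
Since $\theta$ is bounded, Lemma \ref{L3} gives $E_p(\mu)\le cV$.

For the reverse inequality, let $c_1$ be the constant of Lemma \ref{L3}. There is a constant $c_2$ such that $s\le(2c_1)^{-1}+c_2s^q$ for $0\le s\le e^{nr}$. Since the balls with centers in $\cN$ cover $\Omega_C$,
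$$ V\le\sum_{u\in\cN}V_K(B(u,r))=\sum_{u\in\cN}\theta(u)g(u)^n\le\frac V2+c_2\sum_{u\in\cN}\theta(u)^qg(u)^n.$$
As $V$ is finite, (\ref{4.2}) yields $V\le cE_p(\mu)$. This proves (\ref{1.3}), and with it the necessity of the condition.

Now let $\mu$ be a measure with $E_p(\mu)<\infty$. By (E), there are $C$-full sets $K_j$ with $S_{n-1,p}(K_j,\cdot)=\mu^{(j)}$. By (\ref{1.3}),
\begin{equation}\label{4.3}
V_n(C\setminus K_j)\le cE_p(\mu^{(j)})\le cE_p(\mu).
\end{equation}
Fix $u_0$ in the support of $\mu$. For large $j$, the measures $\mu$ and $\mu^{(j)}$ agree on $B(u_0,r)$, hence (\ref{4.1}) bounds $g_{K_j}(u_0)$ from below by a positive number independent of $j$. On the other hand, $g_{K_j}(u_0)^n\le V_n(C\setminus K_j)$. By Lemma \ref{L2}, the concave functions $\oh_{K_j}$ are therefore locally uniformly bounded and bounded away from zero on $D$. Passing to a subsequence, we may assume that they converge locally uniformly to $\oh_K$, for some $C$-pseudo-cone $K$.

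By (\ref{2.3}), $S_{n-1}(K_j,\cdot)\to S_{n-1}(K,\cdot)$ vaguely. Since also $\oh_{K_j}^{\,1-p}\to\oh_K^{\,1-p}$ locally uniformly, we obtain $S_{n-1,p}(K,\cdot)=\mu$. If $x\in C\setminus K$, then $|\langle x,u\rangle|<\oh_K(u)$ for some $u\in\Omega_C$, so that $x\notin K_j$ for all large $j$. Fatou's lemma and (\ref{4.3}) show that $V_n(C\setminus K)<\infty$. This proves Theorem \ref{T2}.

\medskip
For Theorem \ref{T1}, we allow the constants to depend on $C$ and $r$. Let $u,v\in\Omega_C$ and $u\preceq\lambda v\preceq e^ru$. Then $\langle u,e\rangle\le\lambda\langle v,e\rangle\le e^r\langle u,e\rangle$. Since $\langle\cdot\,,e\rangle\asymp1$ on $\Omega_C$, we get $\lambda\asymp1$ and hence $\phi(v)\asymp\phi(u)$. Consequently, the integral in (\ref{1.2}) is comparable to
$$ J(\mu):=\int_{\Omega_C}\mu_1(B(u,r))^{\frac1{n-1}}\,\mu_1(\D u).$$
If $\mu$ is the surface area measure of a $C$-close set $K$, then (\ref{4.1}) with $p=1$ gives
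$$J(\mu)\le c\int_{\Omega_C}g_K\,\D\mu_1=cn\,V_n(C\setminus K)<\infty.$$
Conversely, suppose that $J(\mu)<\infty$, and let $\cN$ be an $r/2$-net. For $v\in B(u,r/2)$ we have $B(u,r/2)\subseteq B(v,r)$. Together with Lemma \ref{L1}, this gives
$$\sum_{u\in\cN}\mu_1(B(u,r/2))^{\frac n{n-1}}\le\sum_{u\in\cN}\int_{B(u,r/2)}\mu_1(B(v,r))^{\frac1{n-1}}\,\mu_1(\D v)\le cJ(\mu).$$
Theorem \ref{T2}, with $p=1$ and radius $r/2$, provides the required $C$-close set. This proves Theorem \ref{T1}.

\medskip
We add the verification of the remarks made in the introduction. Clearly $J(\mu)\le\mu_1(\Omega_C)^{n/(n-1)}$, so that $\int\phi^{-1/n}\,\D\mu<\infty$ implies (\ref{1.2}). For $u\in\Omega_C$, the cap $C(u)$ contains the set $\{x\in C:\|x\|\le1\}$ and a point of norm $1/\Delta(u)$. Hence $\phi^{-1/n}\le c\Delta^{1/n}$.

For a circular cone one has $\phi\asymp\Delta^{-n/2}$. The set $\pi(B(u,r))$ is an ellipsoid with one semiaxis of order $\Delta(u)$ and $n-2$ semiaxes of order $\Delta(u)^{1/2}$, and $\Delta\asymp\Delta(u)$ on $B(u,r)$. For the density $\Delta^{-\alpha}$, the integral (\ref{1.2}) is thus comparable to $\int_0^1s^{n(1-\alpha)/(n-1)}\,\D s$, which is finite precisely for $\alpha<2-1/n$.

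Finally, let $K$ be $C$-close with $S_{n-1,n}(K,\cdot)=a\delta_u$. Then $S_{n-1}(K,\cdot)$ is a multiple of $\delta_u$, so by uniqueness $K=\{x\in C:\langle x,u\rangle\le-t\}$ for some $t>0$. This set has the surface area measure $n\phi(u)t^{n-1}\delta_u$, which forces $a=n\phi(u)$.

\section{The superadditivity of support functions}\label{sec5}

For a $C$-pseudo-cone $K$ and $y_1,\dots,y_n\in D$, the number
$$\gamma_K(y_1,\dots,y_n):=\oh_K(y_1+\dots+y_n)-\oh_K(y_1)-\dots-\oh_K(y_n)$$
is nonnegative. We show that these numbers determine the surface area measure of $K$ up to a constant factor. One direction is elementary.

\begin{lemma}\label{L4}
If $\mu=S_{n-1}(K,\cdot)$, then $G_\mu\le2\gamma_K$.
\end{lemma}

\begin{proof}
Let $y_1,\dots,y_n\in D$ be linearly independent; we omit them from the notation. The affine functions $f_i(x):=-\langle x,y_i\rangle-\oh_K(y_i)$ are nonnegative on $K$, and there is a point $x_0\in K$ with $\sum f_i(x_0)=\gamma_K$. Let $u=\sum t_iy_i\in\Gamma$ and $x\in\tau(K,\{u\})$. Then $x$ minimizes $\sum t_if_i$ on $K$, hence
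$$(\min t_i)\sum f_i(x)\le\sum t_if_i(x)\le\sum t_if_i(x_0)\le(\max t_i)\gamma_K.$$
Therefore $f:=(f_1,\dots,f_{n-1})$ maps $\tau(K,\Gamma)$ into the cube $[0,2\gamma_K]^{n-1}$.

This map is injective on $\tau(K,\Gamma)$. In fact, if $f(x)=f(x')$ and $x\not=x'$, then $x'-x$ is orthogonal to $y_1,\dots,y_{n-1}$ but not to $y_n$. Hence $\langle x'-x,\cdot\rangle$ has constant nonzero sign on $\Gamma$, so that $x$ and $x'$ cannot both have outer normal vectors in $\Gamma$.

On a hyperplane with unit normal vector $u$, the Jacobian of $f$ is $|\det(y_1,\dots,y_{n-1},u)|$. By the area formula, $G_\mu^{n-1}$ is the Lebesgue measure of $f(\tau(K,\Gamma))$, and this is at most $(2\gamma_K)^{n-1}$.
\end{proof}

The converse is the main step in the proof of Theorem \ref{T3}. We formulate it first for convex functions. If $T\subset\R^m$ is an $m$-simplex with vertices $\xi_1,\dots,\xi_{m+1}$ and centroid $\xi$, we write
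$$T':=\xi+\frac1{m+2}(T-\xi),\qquad\gamma(w,T):=\frac1{m+1}\sum_{i=1}^{m+1}w(\xi_i)-w(\xi).$$
In the rest of this section, all constants depend only on the dimension.

\begin{lemma}\label{L5}
Let $w$ be a convex function on $\Lambda$, and let $\sigma$ be a locally finite Borel measure on $\Lambda$. If
\begin{equation}\label{5.1}
\sigma(T')\,|T|\le\gamma(w,T)^m
\end{equation}
for all $m$-simplices $T\subset\Lambda$, then $\sigma\le c\,\MA(w)$.
\end{lemma}

\begin{proof}
Since $\Lambda$ is bounded, the conjugate function $w^*(q):=\sup_{\xi\in\Lambda}(\langle\xi,q\rangle-w(\xi))$ is finite on $\R^m$. The function
$$F(\xi,q):=w(\xi)+w^*(q)-\langle\xi,q\rangle$$
is continuous, nonnegative and convex in each variable, and it vanishes precisely if $q\in\partial w(\xi)$. We fix $t>0$ and define, for $\xi\in\Lambda$,
$$P_\xi:=\{q\in\R^m:F(\xi,q)\le t\}.$$
This is a convex body with interior points, and it is bounded locally uniformly in $\xi$. By convexity,
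\begin{equation}\label{5.2}
\{q:F(\xi,q)\le st\}\subseteq q_0+s(P_\xi-q_0)\quad\mbox{for }s\ge1,\ q_0\in\partial w(\xi).
\end{equation}
It follows that $P_\xi$ depends continuously on $\xi$. Let $q_\xi$ be the centroid of $P_\xi$, and put
\begin{gather*}
Z_\xi:=\tfrac12(q_\xi+P_\xi),\qquad Q_\xi:=P_\xi-P_\xi,\\
R_\xi:=\{z\in\R^m:\langle z,q\rangle\le t/2\mbox{ for all }q\in Q_\xi\}.
\end{gather*}
The bodies $Q_\xi$ and $R_\xi$ are $o$-symmetric, and $R_\xi$ is $t/2$ times the polar body of $Q_\xi$.

\medskip
{\em Step 1.} We claim that, with $\varepsilon:=m^{-3/2}(m+2)^{-1}$,
\begin{equation}\label{5.3}
\sigma(\xi+\varepsilon R_\xi)\le c\,|Q_\xi|.
\end{equation}
Let $q_0\in\partial w(\xi)$ and $v:=F(\cdot,q_0)$. Then $v\ge0$, $v(\xi)=0$, and $v-w$ is affine. We show that $\xi+R_\xi$ is contained in the open convex set $U:=\{\zeta\in\Lambda:v(\zeta)<t\}$.

Suppose that $\xi+z\notin U$. There is a vector $q$ with $\langle\zeta-\xi,q\rangle<t\le\langle z,q\rangle$ for all $\zeta\in U$. Then
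$$v(\zeta)\ge\langle\zeta-\xi,q\rangle-t\quad\mbox{for all }\zeta\in\Lambda.$$
This is clear if $s:=\langle\zeta-\xi,q\rangle/t\le1$. If $s>1$, the point $\xi+(\zeta-\xi)/s$ lies in $\Lambda\setminus U$, and convexity gives $v(\zeta)\ge st$. The displayed inequality says that $q_0+q\in P_\xi$. Hence $q\in Q_\xi$, and $\langle z,q\rangle\ge t$ shows that $z\notin R_\xi$.

Inscribing an affinely regular simplex in the John ellipsoid of $\xi+R_\xi$, we obtain a simplex $T$ with centroid $\xi$ and
$$\xi+m^{-3/2}R_\xi\subseteq T\subseteq\xi+R_\xi\subset U.$$
Then $\gamma(w,T)=\gamma(v,T)\le t$ and $T'\supseteq\xi+\varepsilon R_\xi$. By (\ref{5.1}), $\sigma(\xi+\varepsilon R_\xi)\le ct^m/|R_\xi|$. John's theorem also gives $t^m\le c|R_\xi||Q_\xi|$, and (\ref{5.3}) follows.

\medskip
{\em Step 2.} Let $a:=4(m+1)$. We claim that
\begin{equation}\label{5.4}
Z_\xi\cap Z_\zeta\not=\emptyset\quad\Rightarrow\quad\zeta-\xi\in2aR_\xi\quad\mbox{and}\quad Q_\xi\subseteq aQ_\zeta.
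\end{equation}
Let $q\in Z_\xi\cap Z_\zeta$ and $b\in\frac2aQ_\xi$. By (\ref{2.1}) we have $q_\xi\pm2b\in P_\xi$, hence $q\pm b\in P_\xi$. Thus the numbers $F(\xi,q)$, $F(\xi,q\pm b)$ and $F(\zeta,q)$ lie in $[0,t]$. The definition of $F$ gives
$$F(\zeta,q\pm b)=F(\zeta,q)+F(\xi,q\pm b)-F(\xi,q)\pm\langle\xi-\zeta,b\rangle.$$
Since the left side is nonnegative for both signs, $|\langle\xi-\zeta,b\rangle|\le2t$. This is the first assertion of (\ref{5.4}). Inserting it in the same identity, we get $F(\zeta,q\pm b)\le4t$. By (\ref{5.2}), applied to $\zeta$, it follows that $2b\in4Q_\zeta$, which is the second assertion.

\medskip
{\em Step 3.} Let $A\subset\Lambda$ be compact. For $q\in\R^m$, let $X_q:=\{\zeta\in A:q\in Z_\zeta\}$. Suppose that this compact set is not empty, and fix $\xi\in X_q$. By (\ref{5.4}), which can also be applied with $\xi$ and $\zeta$ interchanged, we have $X_q\subseteq\xi+2aR_\xi$ and
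$$a^{-1}Q_\xi\subseteq Q_\zeta\subseteq aQ_\xi,\qquad a^{-1}R_\xi\subseteq R_\zeta\qquad\mbox{for }\zeta\in X_q.$$
Choose a maximal subset of $X_q$ whose points have mutual distances greater than $\varepsilon/a$ in the norm with unit ball $R_\xi$. By comparison of volumes, it has at most $c$ elements. The sets $\zeta+\varepsilon R_\zeta$, with $\zeta$ in this subset, cover $X_q$. Hence (\ref{5.3}) gives $\sigma(X_q)\le c|Q_\xi|$. Moreover, $|Q_\xi|\le c|Q_\zeta|\le c|Z_\zeta|$ for $\zeta\in X_q$, by (\ref{2.1}). We conclude that
$$\int_{X_q}\frac{\sigma(\D\zeta)}{|Z_\zeta|}\le c.$$
The set $\{(\zeta,q):\zeta\in A,\,q\in Z_\zeta\}$ is compact, and Fubini's theorem yields
$$\sigma(A)=\int_{\R^m}\int_{X_q}\frac{\sigma(\D\zeta)}{|Z_\zeta|}\,\D q\le c\,\Big|\Big\{q:\min_{\zeta\in A}F(\zeta,q)\le t\Big\}\Big|.$$
The constant does not depend on $t$. As $t\downarrow0$, the compact sets on the right decrease to $\partial w(A)$. Thus $\sigma(A)\le c\,\MA(w)(A)$ for all compact $A$, and the lemma follows by inner regularity.
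\end{proof}

\begin{lemma}\label{L6}
If $L$ is a $C$-pseudo-cone and $\mu$ is a measure on $\Omega_C$ with $G_\mu\le\gamma_L$, then $\mu\le c\,S_{n-1}(L,\cdot)$.
\end{lemma}

\begin{proof}
Let $T\subset\Lambda$ be an $m$-simplex with vertices $\xi_1,\dots,\xi_n$, and put $y_i:=(\xi_i+e)/n$. Then $\gamma_L(y_1,\dots,y_n)=\gamma(w_L,T)$. If $\pi(u)\in T'$, the barycentric coordinates $\lambda_1,\dots,\lambda_n$ of $\pi(u)$ with respect to $T$ lie in $[\frac1{n+1},\frac2{n+1}]$, and $u=n\langle u,e\rangle\sum\lambda_iy_i$. Therefore $u\in\Gamma(y_1,\dots,y_n)$ and
$$|\det(y_1,\dots,y_{n-1},u)|=\frac{m!}{n^m}\lambda_n\langle u,e\rangle|T|.$$
Integration gives $\widetilde\mu(T')|T|\le c\,G_\mu(y_1,\dots,y_n)^m\le c\,\gamma(w_L,T)^m$. The assertion follows from Lemma \ref{L5} and (\ref{2.3}).
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{sec6}

We need the familiar passage from a subsolution to a solution.

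\begin{lemma}\label{L7}
Let $\mu$ be a measure on $\Omega_C$, and suppose that $\mu\le S_{n-1}(L,\cdot)$ for some $C$-pseudo-cone $L$. Then there is a $C$-pseudo-cone $K_\mu$ with surface area measure $\mu$ that contains every such $L$.
\end{lemma}

\begin{proof}
By (E), there are $C$-full sets $K_j$ with surface area measures $\mu^{(j)}$. The functions $w_{K_j}$ tend to zero at ${\rm bd}\,\Lambda$, hence (C) gives $w_{K_j}\ge w_{K_{j+1}}\ge w_L$ for every $L$ as in the statement. They converge locally uniformly to a negative convex function, which is $w_{K_\mu}$ for some $C$-pseudo-cone $K_\mu\supseteq L$. By vague continuity, $\MA(w_{K_\mu})=\widetilde\mu$.
\end{proof}

Let $K$ be any $C$-pseudo-cone with surface area measure $\mu$. If $W^k_\mu\le2\oh_K$, then Lemma \ref{L4} and (\ref{1.4}) give $W^{k+1}_\mu\le2\oh_K$. Hence
\begin{equation}\label{6.1}
W_\mu\le2\oh_K.
\end{equation}
In view of the descriptions of $C$-asymptotic and $C$-full sets in Section \ref{sec2}, this proves the necessity of the conditions in (a), (b) and (c).

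Now let $\mu$ be a measure on $\Omega_C$ for which $W_\mu$ is finite at some point. Together with $G_\mu$, the function $W_\mu$ is homogeneous of degree one. Letting $k\to\infty$ in (\ref{1.4}), we obtain
\begin{equation}\label{6.2}
W_\mu(y_1+\dots+y_n)\ge G_\mu(y_1,\dots,y_n)+W_\mu(y_1)+\dots+W_\mu(y_n)
\end{equation}
for all $y_1,\dots,y_n\in D$. The choice $y_1=y$, $y_2=\dots=y_n=z/(n-1)$ shows that $W_\mu(y+z)\ge W_\mu(y)+W_\mu(z)$.

For any $y,z\in D$ there is $\lambda>0$ with $\lambda z-y\in D$, and then $W_\mu(y)\le\lambda W_\mu(z)$. Hence $W_\mu$ is finite everywhere, and it is positive everywhere if it is positive at one point. To find such a point, write a vector $u$ in the support of $\mu$ as a sum of linearly independent vectors $y_1,\dots,y_n\in D$. Then $\Gamma(y_1,\dots,y_n)$ is a neighborhood of $u$ in $\Omega_C$, so that $W_\mu(u)\ge G_\mu(y_1,\dots,y_n)>0$.

Thus $W_\mu$ is positive, concave and homogeneous of degree one, that is, $W_\mu=\oh_L$ for some $C$-pseudo-cone $L$. Inequality (\ref{6.2}) says that $G_\mu\le\gamma_L$. By Lemma \ref{L6} and the homogeneity of the surface area measure, $\mu\le S_{n-1}(cL,\cdot)$ with a constant $c$ depending only on $n$. Lemma \ref{L7} yields a largest $C$-pseudo-cone $K_\mu$ with surface area measure $\mu$, and $K_\mu\supseteq cL$. Hence $\oh_{K_\mu}\le cW_\mu$. Together with (\ref{6.1}), this proves (a) and (\ref{1.5}).

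Under the condition in (b) or (c), it follows from (\ref{1.5}) that $K_\mu$ is $C$-asymptotic or $C$-full, respectively. This proves Theorem \ref{T3}.

\section{Proof of Theorem \ref{T4}}\label{sec7}

We choose $e$ on the axis of $C^\circ$. Then $\Lambda$ is the open unit ball of $\R^m$, $m\ge2$, and $2^{-1/2}\le\langle u,e\rangle\le1$ on $\Omega_C$. Let $e_1,\dots,e_m$ be an orthonormal basis of $\R^m$.

For a nonempty compact set $X\subset\Lambda$, let $w_X$ be the largest convex function on $\Lambda$ with $w_X\le0$ on $\Lambda$ and $w_X\le-1$ on $X$. Then $-1\le w_X<0$. Since a large multiple of $\|\cdot\|-1$ satisfies the two constraints, $w_X$ tends to zero at ${\rm bd}\,\Lambda$. If an affine function satisfies the constraints and equals $-1$ at $\xi\in X$, then its gradient belongs to $\partial w_X(\xi)$.

For any sequence $(X_j)_{j\in\N}$ of such sets, the function
\begin{equation}\label{7.1}
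w:=\sum_{j=1}^\infty2^{-j}w_{X_j}
\end{equation}
is negative and convex and tends to zero at ${\rm bd}\,\Lambda$. Hence it belongs to a $C$-asymptotic set. It satisfies $\MA(w)\ge2^{-jm}\MA(w_{X_j})$ for every $j$.

\medskip
(a) For $k\in\N$ and $0\le\vartheta\le1/2$, consider the point
$$\xi_k(\vartheta):=\vartheta2^{-k}e_1+(1-4^{-k})e_m\in\Lambda.$$
We write points of $\R^m$ as $z=(z',z_m)$. The affine map $\Psi_k(z):=(2^kz',4^k(1-z_m))$ multiplies volumes by $2^{kn}$. It maps $\Lambda$ into $\Pi:=\{z:\|z'\|^2\le2z_m\}$, and it maps $\xi_l(\vartheta)$ to $\vartheta se_1+s^2e_m$, where $s=2^{k-l}$.

For $\vartheta>0$, let $U_\vartheta$ be the set of all $q=(q',-b)\in\R^m$ with
$$\tfrac32b<\vartheta q_1<3b,\qquad\|q'\|^2<2b.$$
This set is open, bounded and nonempty. For $q\in U_\vartheta$, let $\ell(z):=-1+\langle z-\vartheta e_1-e_m,q\rangle$. On $\Pi$ we have
$$\ell\le-1+\frac{\|q'\|^2}{2b}-(\vartheta q_1-b)<0.$$
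Further,
$$\ell(\vartheta se_1+s^2e_m)=-1+(s-1)(\vartheta q_1-b(s+1))\le-1$$
if $0<s\le1/2$, $s=1$ or $s\ge2$. Hence, if $I\subset\N$ is finite, $X=\{\xi_l(\vartheta):l\in I\}$ and $k\in I$, then the gradient of $\ell\circ\Psi_k$ belongs to $\partial w_X(\xi_k(\vartheta))$. This shows that
$$\MA(w_X)(\{\xi_k(\vartheta)\})\ge2^{kn}|U_\vartheta|.$$

Put $\vartheta_j:=2^{-j}$, and divide $\N$ into consecutive finite intervals $I_j$, where $I_j$ has at least $2^{jm}/|U_{\vartheta_j}|$ elements. For $k\in I_j$ define
$$b_k:=2^{-jm}|U_{\vartheta_j}|,\quad a_k:=2^{kn}b_k,\quad u_k:=\pi^{-1}(\xi_k(0)),\quad u_k':=\pi^{-1}(\xi_k(\vartheta_j)).$$
Then $\sum b_k=\infty$. Both sequences $(u_k)$ and $(u_k')$ leave every compact subset of $\Omega_C$. With $X_j:=\{\xi_k(\vartheta_j):k\in I_j\}$, the $C$-asymptotic set defined by (\ref{7.1}) has surface area measure at least $\sum a_k\delta_{u'_k}$. By Lemma \ref{L7}, the latter measure is the surface area measure of a pseudo-cone containing this set, and hence of a $C$-asymptotic set. Since
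\begin{equation}\label{7.2}
\xi_k(0)\pm2^{-k}e_i\in\Lambda\quad\mbox{for }i<m,
\end{equation}
we have $d(u_k,u_k')\le\log\frac{1+\vartheta_j}{1-\vartheta_j}$ for $k\in I_j$, and this tends to zero.

Suppose that $\sum a_k\delta_{u_k}$ were the surface area measure of a $C$-pseudo-cone $K$. The negative convex function $w_K$ is bounded, say $w_K\ge-M$. Let $\beta_k$ be the jump of the derivative of the convex function $f(s):=w_K(se_m)$ at $s_k:=1-4^{-k}$. For $0<s<1$,
$$0>f(s)\ge f(0)+f'_+(0)s+\sum_k\beta_k\max\{s-s_k,0\},$$
and $s\to1$ gives $\sum4^{-k}\beta_k<\infty$. If $q\in\partial w_K(\xi_k(0))$, then $q_m$ lies in a fixed interval of length $\beta_k$, and $|q_i|\le2^kM$ for $i<m$, by (\ref{7.2}). Therefore
$$2^{-1/2}\,2^{k(m+1)}b_k\le|\partial w_K(\xi_k(0))|\le\beta_k(2^{k+1}M)^{m-1}.$$
This implies $\sum b_k<\infty$, a contradiction.

\medskip
(b) Since $\Delta(u)\asymp1-\|\pi(u)\|$, it suffices to find a function $w$ of the form (\ref{7.1}) for which
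$$H(w):=\int_0^1\MA(w)((1-\alpha)\Lambda)^{1/m}\,\D\alpha=\infty.$$
Let $k\in\N$. Choose pairwise disjoint compact sets $A_1,\dots,A_k\subset{\mathbb S}^{m-1}$ with $\Ha^{m-1}(A_i)\ge\Ha^{m-1}({\mathbb S}^{m-1})/(2k)$. Then choose $\alpha_0\in(0,1)$ such that $\langle v,v'\rangle\le1-\alpha_0$ whenever $v$ and $v'$ belong to different sets $A_i$. Put
$$\alpha_i:=2^{-i}\alpha_0,\qquad X:=\bigcup_{i=1}^k(1-\alpha_i)A_i.$$
For $v\in A_i$ and $0\le s\le1/\alpha_i$, the affine function $-1+s(\langle\cdot\,,v\rangle-1+\alpha_i)$ is nonpositive on $\Lambda$, at most $-1$ on $X$, and equal to $-1$ at $(1-\alpha_i)v$. Hence $sv\in\partial w_X((1-\alpha_i)v)$, and
$$\MA(w_X)((1-\alpha_i)A_i)\ge\frac1m\Ha^{m-1}(A_i)\,\alpha_i^{-m}.$$
Integration over the disjoint intervals $(\alpha_i/2,\alpha_i)$ gives $H(w_X)\ge ck^{1-1/m}$, with $c$ depending only on $m$. Since $m\ge2$, we can choose sets $X_j$ with $H(w_{X_j})\ge4^j$. The function (\ref{7.1}) then satisfies $H(w)\ge2^j$ for all $j$. This completes the proof of Theorem \ref{T4}.

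\begin{thebibliography}{99}

\bibitem{AYZ26} Ai, W., Ye, D., Zhu, B., The $L_p$ Minkowski problem for $C$-close sets: existence and continuity. arXiv:2609.23962.

\bibitem{AM26} Arya, S., Mount, D.M., On the duality of coverings in Hilbert geometry. arXiv:2603.18929.

\bibitem{BL88} B\'ar\'any, I., Larman, D.G., Convex bodies, economic cap coverings, random polytopes. {\em Mathematika} {\bf 35} (1988), 274--291.

\bibitem{CW95} Chou, K.-S., Wang, X.-J., Minkowski problems for complete noncompact convex hypersurfaces. {\em Topol. Methods Nonlinear Anal.} {\bf 6} (1995), 151--162.

\bibitem{ELR70} Ewald, G., Larman, D.G., Rogers, C.A., The directions of the line segments and of the $r$-dimensional balls on the boundary of a convex body in Euclidean space. {\em Mathematika} {\bf 17} (1970), 1--20.

\bibitem{Fig17} Figalli, A., {\em The Monge--Amp\`ere Equation and Its Applications.} European Mathematical Society, Z\"urich, 2017.

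\bibitem{Gav77} Gaveau, B., M\'ethodes de contr\^ole optimal en analyse complexe. I. R\'esolution d'\'equations de Monge Amp\`ere. {\em J. Funct. Anal.} {\bf 25} (1977), 391--411.

\bibitem{HW83} Hedberg, L.I., Wolff, T.H., Thin sets in nonlinear potential theory. {\em Ann. Inst. Fourier} {\bf 33} (1983), 161--187.

\bibitem{Le26} L\^e, N.Q., A variational approach to degenerate Monge--Amp\`ere equations with mixed measures and monotonicity. arXiv:2603.19114.

\bibitem{LZ25} Lu, C.H., Zeriahi, A., A new approach to the Monge--Amp\`ere eigenvalue problem. Preprint, 2025.

\bibitem{Sch14} Schneider, R., {\em Convex Bodies: The Brunn--Minkowski Theory.} 2nd edn., Cambridge University Press, Cambridge, 2014.

\bibitem{Sch18} Schneider, R., A Brunn--Minkowski theory for coconvex sets of finite volume. {\em Adv. Math.} {\bf 332} (2018), 199--234. arXiv:1706.03573.

\bibitem{Sch21} Schneider, R., Minkowski type theorems for convex sets in cones. {\em Acta Math. Hungar.} {\bf 164} (2021), 282--295.

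\bibitem{Sch24} Schneider, R., Pseudo-cones. {\em Adv. in Appl. Math.} {\bf 155} (2024), 102657. arXiv:2305.00452.

\bibitem{SZ24} Semenov, V., Zhao, Y., The growth rate of surface area measure for noncompact convex sets with prescribed asymptotic cone. arXiv:2409.18699.

\bibitem{YYZ22} Yang, J., Ye, D., Zhu, B., On the $L_p$ Brunn--Minkowski theory and the $L_p$ Minkowski problem for $C$-coconvex sets. {\em Int. Math. Res. Not.} (2023). arXiv:2204.00860.

\end{thebibliography}

\end{document}
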